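\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\U}{{\rm U}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
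\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ag}{\mathfrak a}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ug}{\mathfrak u}
\newcommand{\vg}{\mathfrak v}
\newcommand{\zs}{\mathsf z}
\newcommand{\ys}{\mathsf y}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Weyl-Pedersen calculus on arbitrary orbits]{Boundedness for Weyl-Pedersen calculus\\ on arbitrary coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Calder\'on-Vaillancourt theorem and a Beals-type converse, with their Schatten class versions, for the Weyl-Pedersen calculus of every irreducible unitary representation of a nilpotent Lie group. The symbols are differentiated along a global symplectic frame on the coadjoint orbit. On an orbit of dimension $2n$, bounds on $n+1$ derivatives imply boundedness of the operator, and bounds on $n$ derivatives do not. We also show that the invariant differential operators, which I.~and D.~Belti\c t\u a used on flat orbits, serve this purpose on no other orbit: both implications of their theorem fail whenever the orbit is not flat.
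\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the flatness hypothesis from the boundedness theory of the Weyl-Pedersen calculus \cite{Pe94}. For flat coadjoint orbits, I.~and D.~Belti\c t\u a \cite{BB15} extended to this calculus the theorems of Calder\'on-Vaillancourt \cite{CV72} and Beals \cite{Be77}, with invariant differential operators in the role of partial derivatives. Their proof rests on covariance and square integrability, neither of which is available in general. We show that their theorem characterizes the flat orbits. We also show that it is restored on all orbits, with a sharp number of derivatives, if the invariant operators are replaced by a suitable symplectic frame.

Symbols defined on the whole dual of a nilpotent Lie algebra were studied in \cite{Me83}, \cite{Ho84} and \cite{Gl07}. For symbols on a single orbit there are results in terms of modulation spaces \cite{BB11}, and the flat case was developed further in \cite{MR19}. The closest work on non-flat orbits is that of Belti\c t\u a, Belti\c t\u a and Pascu \cite{BBP13}, \cite{BBP15}. It concerns representations that stay irreducible on a normal subgroup whose orbit is flat, and in particular 3-step groups. Problem~4.5 of \cite{BBP15} asks whether some version of Beals' criterion holds on non-flat orbits. Theorem~\ref{A} below gives a positive answer for groups of any step. Theorem~\ref{B} contradicts \cite[Cor.~3.4]{BBP13} and \cite[Th.~4.2, Cor.~4.3]{BBP15}, as stated and numbered in their arXiv versions. Example~\ref{engel} gives an elementary counterexample to those statements and locates the error.

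\subsection*{Statement of the main results}
Let $G$ be a connected, simply connected, nilpotent Lie group with Lie algebra $\gg$. Let $\pi\colon G\to\BB(\Hc)$ be an irreducible unitary representation whose coadjoint orbit $\Oc$ has dimension $2n>0$, and let
$$\Op\colon\Sc'(\Oc)\to\Lc(\Hc_\infty,\Hc_{-\infty})$$
be the Weyl-Pedersen calculus defined by an arbitrary Jordan-H\"older basis. Here $\Hc_\infty$ is the space of smooth vectors and $\Hc_{-\infty}$ is its antidual. We write $\Sg_q$ for the Schatten ideals, with norm $\norm{\cdot}_q$, and we agree that $\Sg_\infty=\BB(\Hc)$.

\begin{theorem}\label{A}
There is a global symplectic frame $E_1,\dots,E_{2n}$ of smooth vector fields on $\Oc$ with the following properties. Denote by $\Ec_k$ the set of products of at most $k$ of these fields, including the identity, and let $\Ec=\bigcup_k\Ec_k$.
\begin{enumerate}
\item If $a\in C^{n+1}(\Oc)$ and $Da\in L^\infty(\Oc)$ for all $D\in\Ec_{n+1}$, then $\Op(a)$ is bounded. This is false with $\Ec_n$ in place of $\Ec_{n+1}$, even for smooth $a$.
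\item For $1\le q\le\infty$ and $a\in\Sc'(\Oc)$ we have
$$(\forall D\in\Ec)\ \ Da\in L^q(\Oc)\iff(\forall D\in\Ec)\ \ \Op(Da)\in\Sg_q .$$
Such symbols are smooth, and the two families of seminorms $\norm{Da}_{L^q}$ and $\norm{\Op(Da)}_q$ define the same topology on them.
\end{enumerate}
\end{theorem}

The frame is explicit (Definition~\ref{frame}). Since it is symplectic, the symbols may oscillate on cells of unit volume, as in the class $S^0_{0,0}$ and in \cite{BB15}. The number $n+1$ depends neither on the step of $G$ nor on the shape of the orbit.

The next theorem explains why a new class of symbols is needed. Let $\Diff(\Oc)$ be the algebra of $G$-invariant differential operators on $\Oc$. Let $\Cc^\infty_b(\Oc)$ be the space of smooth $a$ such that $Da$ is bounded for every $D\in\Diff(\Oc)$. The orbit is called \emph{flat} if it is an affine subspace of $\gg^*$.

\begin{theorem}\label{B}
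The following conditions are equivalent.
\begin{enumerate}
\item The orbit $\Oc$ is flat.
\item $\Op(a)$ is bounded for every $a\in\Cc_b^\infty(\Oc)$.
\item A smooth symbol $a$ is bounded whenever $\Op(Da)$ is bounded for every $D\in\Diff(\Oc)$.
\end{enumerate}
\end{theorem}

That (1) implies (2) and (3) is \cite[Th.~1.1]{BB15}; the converses are new. On a flat orbit our frame differs from the invariant one, and we do not determine how many \emph{invariant} derivatives are needed there.

Several ideas in the proofs are classical. The symbol class is an anisotropic version of $S^0_{\delta,\delta}$, in the spirit of the metrics of \cite{Hor79} and the triangular weights of \cite{Me83} and \cite{Gl07}. Almost orthogonality is used as in \cite{CV72}. The exponent $n$ is the familiar threshold for the Euclidean calculus (see \cite{CM78}, \cite{Bo99}). Recovering a symbol by testing against trace class operators follows \cite{BB15}. Our counterexamples use Ching's device \cite{Ch72} of disjointly supported symbols that all act strongly on one vector.

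\subsection*{Outline of the paper}
Section~\ref{sec2} constructs the frame and gives Theorem~\ref{A} a more explicit form (Theorems \ref{A1} and~\ref{A2}). Section~\ref{sec3} shows that the calculus is a triangular perturbation of the Weyl calculus and derives localization estimates. Theorem~\ref{A} is proved in Section~\ref{sec4}, and Theorem~\ref{B} in Section~\ref{sec5}. Section~\ref{sec6} treats polynomial magnetic fields. Standard facts on the orbit method are taken from \cite{CG90}.

\section{Coordinates and symbols on the coadjoint orbit}\label{sec2}

We write $g\xi=\Ad^*(g)\xi$, fix $\xi_0\in\Oc$, and denote by $\gg_\xi$ the isotropy algebra at $\xi$. For $W\in\gg$ let $h_W(\xi)=\langle\xi,W\rangle$, viewed as a function on $\Oc$. The set
$$\kg=\{W\mid h_W\text{ is constant}\}=\bigcap_{\xi\in\Oc}\gg_\xi$$
is the largest ideal contained in $\gg_{\xi_0}$, and $\de\pi(W)=\ie h_W$ for $W\in\kg$. The orbit is flat if and only if $\gg_{\xi_0}=\kg$.

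Fix a Jordan-H\"older sequence $\{0\}=\gg_0\subseteq\gg_1\subseteq\cdots\subseteq\gg$, so that $[\gg,\gg_j]\subseteq\gg_{j-1}$ and $\dim\gg_j/\gg_{j-1}\le1$. Repeated terms are allowed. For a subspace $\ug$ put $J(\ug)=\{j\mid\ug\cap\gg_j\ne\ug\cap\gg_{j-1}\}$; this set has $\dim\ug$ elements. The set of jump indices is $e=J(\gg)\setminus J(\gg_{\xi_0})$. A \emph{predual} is a subspace $\vg$ with $J(\vg)=e$. Equivalently, it is spanned by the elements with indices in $e$ of some basis adapted to the sequence. We fix a predual $\vg$.

\begin{remark}\label{ped}
We use the following results; see \cite[Ch.~3]{CG90} and \cite[Th.~2.2.7, Th.~4.1.4]{Pe94}.
\begin{enumerate}
\item For every $\xi\in\Oc$ we have $\gg=\vg\dotplus\gg_\xi$. The restriction map $\Oc\to\vg^*$ is a polynomial bijection with polynomial inverse, and it takes the invariant measure to a Lebesgue measure. Each $a\in\Sc(\Oc)$ can thus be written as $\int_\vg\widehat a(W)\ee^{\ie h_W}\de W$, and by definition $\Op(a)=\int_\vg\widehat a(W)\pi(\exp W)\de W$.
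\item $\Op$ is a topological isomorphism of $\Sc(\Oc)$ onto the space of smooth operators, and $\Op(\bar a)=\Op(a)^*$. For a suitable normalization of the measure, $\Tr(\Op(a)\Op(b))=\int_\Oc ab$.
\item The map $(\phi,\psi)\mapsto(\pi(\exp\cdot)\phi\mid\psi)$ is continuous from $\Hc_\infty\times\Hc_\infty$ to $\Sc(\vg)$. The calculus extends to a weakly continuous bijection $\Sc'(\Oc)\to\Lc(\Hc_\infty,\Hc_{-\infty})$. If $\Op(b)$ is bounded and $a\in\Sc(\Oc)$, then $\langle b,a\rangle=\Tr(\Op(b)\Op(a))$.
\end{enumerate}
In particular $\Op(\ee^{\ie h_W})=\pi(\exp W)$ and $\Op(h_W^k)=(-\ie\,\de\pi(W))^k$ for $W\in\vg$. By weak continuity, a bound for $\norm{\Op(a)}_q$ persists under limits in $\Sc'(\Oc)$.
\end{remark}

We next recall Kirillov's inductive model of $\pi$ and the corresponding canonical coordinates (compare \cite{Pe89}).

\begin{definition}\label{model}
Let $j_1=\min e$ and $Y\in\gg_{j_1}\setminus\gg_{j_1-1}$. Then $\gg_{j_1-1}\subseteq\kg$, and
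$$\gg'=\{W\in\gg\mid\langle\xi_0,[W,Y]\rangle=0\}$$
is an ideal of codimension one. Choose $X$ with $\langle\xi_0,[X,Y]\rangle=1$. The isotropy algebra of $\xi_0\vert_{\gg'}$ in $\gg'$ is $\gg_{\xi_0}\dotplus\RR Y$. Hence its orbit $\Oc'$ has dimension $2n-2$. For the sequence $\gg'_j=\gg_j\cap\gg'$, the jump set of $\Oc'$ is $e'=e\setminus\{j_1,j_2\}$, where $\{j_2\}=J(\gg)\setminus J(\gg')$.

By \cite[\S2.5]{CG90}, $\pi$ is induced from the representation $\pi'$ attached to $\Oc'$, and $\Oc$ is the preimage in $\gg^*$ of the disjoint union of the orbits $\exp(\tau X)\Oc'$, $\tau\in\RR$. Suppose that $\pi'$ has been realized on $L^2(\RR^{n-1})$, and that $\Oc'$ has coordinates $z'=(t_2,\dots,t_n,p_2,\dots,p_n)$. We realize $\pi$ on $L^2(\RR,L^2(\RR^{n-1}))$ and define coordinates $(t_1,p_1,z')$ on $\Oc$ by
\begin{equation}\label{ind}
\begin{aligned}
\de\pi(X)&=\partial_{t_1}, & (\de\pi(W)\phi)(t_1)&=\de\pi'(\ee^{t_1\ad X}W)\phi(t_1),\\
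h_X&=p_1, & h_W(t_1,p_1,z')&=h'_{\ee^{t_1\ad X}W}(z'),
\end{aligned}
\end{equation}
for $W\in\gg'$. In particular $h_Y=t_1+c$ and $\de\pi(Y)=\ie(t_1+c)$ for a constant $c$.
\end{definition}

The coordinates $z=(t,p)\in\RR^{2n}$ form a polynomial chart with polynomial inverse, and they do not depend on $\vg$. By induction, \eqref{ind} gives $\{h_W,h_{W'}\}=h_{[W,W']}$ for the standard Poisson bracket. So the coordinates are canonical, and $\de z$ is an invariant measure. We put $\zs_k=t_k$ and $\zs_{n+k}=-\ie\partial_{t_k}$, as operators in $\Hc=L^2(\RR^n)$, and $\Nc=\sum_{\mu=1}^{2n}\zs_\mu^2$. Then $\Hc_\infty=\Sc(\RR^n)$, and the smooth operators are those with Schwartz kernels. The eigenvalues of $\Nc$ are $2|\alpha|+n$, $\alpha\in\mathbb N^n$, so $\Nc^{-n}\in\Sg_2$.

The following facts are known (see \cite{CG90}, \cite{Pe84}). We include the short proof.

\begin{lemma}\label{env}
Every $\zs_\mu$ belongs to $\de\pi(\U(\gg))$. If $j\notin e$, then $\de\pi(\gg_j)\subseteq\de\pi(\U(\gg_{j-1}))$.
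\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $u\in\U(\gg'_j)$ write $\ee^{-\tau\ad X}u=\sum\tau^ku_k$ with $u_k\in\U(\gg_j')$. Then $1\otimes\de\pi'(u)=\sum t_1^k\de\pi(u_k)$, so
$$1\otimes\de\pi'(\U(\gg'_j))\subseteq\de\pi(\U(\gg_j))\qquad(j\ge j_1).$$
This gives the first assertion. The second is clear for $j<j_1$. If $j>j_1$ and $j\notin e$, then $\gg_j=\gg_{j-1}+\gg'_j$ and $j\notin e'$. For $W\in\gg_j'$, the operator $\de\pi(W)$ is a polynomial in $t_1$ with coefficients in $1\otimes\de\pi'(\gg'_j)\subseteq1\otimes\de\pi'(\U(\gg'_{j-1}))$. It remains to apply the displayed inclusion with $j-1$.
\end{proof}

\begin{definition}\label{frame}
Let $N\ge2$ be an integer and $w_k=N^{n+1-k}$ for $1\le k\le n+1$. For $1\le k\le n$ put
$$d_k=1,\quad d_{n+k}=w_k+1,\qquad\sigma_k=-w_k,\quad\sigma_{n+k}=w_k.$$
With $\nu=\prod_\mu d_\mu$, define
$$\rho(z)=\Bigl(1+\sum_{\mu=1}^{2n}z_\mu^{2\nu/d_\mu}\Bigr)^{1/2\nu},\qquad E_\mu=\rho^{\sigma_\mu}\partial_{z_\mu}.$$
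Since $\sigma_k+\sigma_{n+k}=0$, this frame is symplectic.
\end{definition}

\begin{remark}\label{shell}
We have $\rho\asymp1+\sum|z_\mu|^{1/d_\mu}$ and $\sigma_\mu\le d_\mu-1$. Throughout, $\lambda$ runs over $1,2,4,\dots$, and
$$\Omega_\lambda=\{\lambda/C_0\le\rho\le C_0\lambda\}.$$
We fix $C_0\ge4$ so large that $\Omega_\lambda$ contains every box $\{z\mid|z_\mu-c_\mu|\le2\lambda^{\sigma_\mu}\text{ for all }\mu\}$ that meets $\{\lambda/2\le\rho\le2\lambda\}$.

Put $\partial^\lambda_\mu=\lambda^{\sigma_\mu}\partial_{z_\mu}$. By homogeneity, $|\partial^\alpha\rho|\le C_\alpha\rho^{1-\sum d_\mu\alpha_\mu}$. So all $\partial^\lambda$-derivatives of $(\rho/\lambda)^{\pm1}$ are bounded on $\Omega_\lambda$, uniformly in $\lambda$. Hence, on $\Omega_\lambda$, the elements of $\Ec_k$ and the operators $(\partial^\lambda)^\alpha$ with $|\alpha|\le k$ are linear combinations of each other, with coefficients whose $\partial^\lambda$-derivatives are uniformly bounded. In particular, all $Da$ with $D\in\Ec$ are bounded exactly when
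$$|\partial_t^\alpha\partial_p^\beta a|\le C_{\alpha\beta}\,\rho^{\sum_k w_k(\alpha_k-\beta_k)}\quad\text{for all }\alpha,\beta.$$
\end{remark}

Theorem~\ref{A} follows from the next two statements, the second being applied to all $Da$ with $D\in\Ec$. Both hold for every sufficiently large $N$; see \eqref{N}.

\begin{theorem}\label{A1}
For $a\in C^{n+1}(\Oc)$ we have $\norm{\Op(a)}\le C\max_{D\in\Ec_{n+1}}\norm{Da}_{L^\infty}$. There is $a\in C^\infty(\Oc)$ such that $Da$ is bounded for all $D\in\Ec_n$ and $\Op(a)$ is unbounded.
\end{theorem}

\begin{theorem}\label{A2}
There is an integer $k$ such that, for $1\le q\le\infty$,
$$\norm{\Op(a)}_q\le C\sum_{D\in\Ec_k}\norm{Da}_{L^q},\qquad\norm{a}_{L^q}\le C\sum_{D\in\Ec_k}\norm{\Op(Da)}_q.$$
The first inequality holds for smooth $a$, and the second for all $a\in\Sc'(\Oc)$.
\end{theorem}

\section{Localization and operator calculus}\label{sec3}

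For the Euclidean Weyl calculus $\Op^w$, left multiplication by $\zs_\mu$ acts on symbols as
$$L^w_k=t_k+\tfrac\ie2\partial_{p_k},\qquad L^w_{n+k}=p_k-\tfrac\ie2\partial_{t_k}.$$
The next proposition is our substitute for covariance. For $1\le l\le n$, let $\Ac_l$ be the unital algebra of operators on symbols generated by
$$t_1,\dots,t_n,\quad\partial_{p_1},\dots,\partial_{p_n},\quad\text{and}\quad p_k,\ \partial_{t_k}\ \ (k>l).$$

\begin{proposition}\label{tri}
There are differential operators $L_1,\dots,L_{2n}$ with polynomial coefficients such that $\zs_\mu\Op(f)=\Op(L_\mu f)$ for all $f\in\Sc'(\Oc)$, and
\begin{equation}\label{trieq}
L_k-L_k^w\in\sum_{l<k}\Ac_l\partial_{p_l},\qquad L_{n+k}-L^w_{n+k}\in\Ac_k+\sum_{l<k}\Ac_l\partial_{p_l}.
\end{equation}
\end{proposition}

Taking adjoints gives $\Op(f)\zs_\mu=\Op(\bar L_\mu f)$, where $\bar L_\mu f=\overline{L_\mu\bar f}$.

\begin{proof}
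\emph{Step 1: existence.} Consider the operators $u\in\de\pi(\U(\gg))$ for which $u\,\pi(\exp W)=P_u\pi(\exp W)$ on $\Hc_\infty$, where $P_u$ is a differential operator in $W\in\vg$ with polynomial coefficients. They form a unital algebra. We claim that it contains $\de\pi(\gg_j)$ for every $j$, and argue by induction on $j$. If $j\notin e$, use Lemma~\ref{env}. If $j\in e$, take $V\in\vg\cap\gg_j\setminus\gg_{j-1}$ and use
\begin{equation}\label{dexp}
\frac{\de}{\de\tau}\Big\vert_{\tau=0}\pi(\exp(W+\tau V))=\de\pi\Bigl(\frac{\ee^{\ad W}-1}{\ad W}V\Bigr)\pi(\exp W).
\end{equation}
The argument of $\de\pi$ is $V$ plus a polynomial in $W$ with values in $\gg_{j-1}$, so the claim follows. Thus the algebra contains each $\zs_\mu$. Integration by parts and Remark~\ref{ped}(1) now yield $L_\mu$. Since $\Op$ is injective, the $L_\mu$ are unique, satisfy the same commutation relations as the $\zs_\mu$, and commute with all $\bar L_{\mu'}$.

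\emph{Step 2: the first pair of variables.} Adding an element of $\gg_{j_1-1}$ to $Y$ changes only the constant $c$, so we may assume $Y\in\vg$. For $W\in\vg$, the number $x=\langle\xi_0,[W,Y]\rangle$ equals $\partial_{p_1}h_W$. With $V=Y$, formula \eqref{dexp} reads
$$\Op\bigl((t_1+c)\ee^{\ie h_W}\bigr)=(\zs_1+c+x/2)\Op(\ee^{\ie h_W}).$$
Hence $L_1=L_1^w$. It follows that $L_1+\bar L_1=2t_1$ and $L_1-\bar L_1=\ie\partial_{p_1}$. A polynomial differential operator that commutes with $t_1$ and $\partial_{p_1}$ belongs to $\Ac_1$. This applies to $L_{n+1}-L^w_{n+1}$, and to $L_\mu$ for $\mu\notin\{1,n+1\}$.

\emph{Step 3: induction on $n$, for all preduals at once.} Let $\mu\notin\{1,n+1\}$. By Step~2,
$$L_\mu=L^0_\mu(t_1)+B\partial_{p_1},\qquad B\in\Ac_1,$$
where $L_\mu^0(t_1)$ is a differential operator in $z'$ depending polynomially on $t_1$.

We have $J(\vg\cap\gg')=e\setminus\{j_2\}$, so $\vg\cap\gg'=\RR Y\dotplus\vg'$ with $J(\vg')=e'$. Each $\ee^{\tau\ad X}\vg'$ is a predual for $\Oc'$. Let $\Op'_\tau$ be the corresponding calculus. If $f$ is a polynomial independent of $p_1$, then
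\begin{equation}\label{fib}
(\Op(f)\phi)(t_1)=\Op'_{t_1}(f(t_1,\cdot))\phi(t_1).
\end{equation}
Indeed, such polynomials are spanned by the powers $h_W^k$ with $W\in\vg\cap\gg'$, and for these \eqref{fib} follows from \eqref{ind}.

Apply \eqref{fib} to $f$ and to $L_\mu f=L^0_\mu f$. We find that, for each $\tau$, the operator $L^0_\mu(\tau)$ represents left multiplication by $\zs_\mu$ in the calculus $\Op'_\tau$. By the induction hypothesis, $L_\mu^0(\tau)-L^w_\mu$ lies in the space on the right of \eqref{trieq}, formed with the variables $z'$ only. That linear space does not depend on $\tau$, so it contains each coefficient of this polynomial in $\tau$. This proves \eqref{trieq}.
\end{proof}

Let $m\ge1$ be such that the elements of the algebras $\Ac_l$ occurring in \eqref{trieq} have degree at most $m$ in the listed generators. From now on we assume
\begin{equation}\label{N}
N\ge4m+1.
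\end{equation}
For $R\ge1$ put
$$\norm{f}_{\lambda,R,M}=\max_{|\alpha|\le M}R^{-|\alpha|}\norm{(\partial^\lambda)^\alpha f}_{L^\infty}.$$
Constants will not depend on $\lambda$ or $R$. We call an index $\mu$ \emph{short} if $R\lambda^{\sigma_\mu}\le\lambda^{d_\mu}$. The next lemma says that the calculus is local at scale $R\lambda^{\sigma_\mu}$ in every direction in which this scale does not exceed the size of $\Omega_\lambda$.

\begin{lemma}\label{loc}
Let $f$ be smooth, with support contained in $\Omega_\lambda$ and in the box $\{z\mid|z_\mu-c_\mu|\le2R\lambda^{\sigma_\mu}\text{ for all }\mu\}$. Put $\ys_\mu=(\zs_\mu-c_\mu)/(R\lambda^{\sigma_\mu})$. If $r\ge0$ and $\mu_1,\dots,\mu_r$ are short, then
$$\norm{\ys_{\mu_1}\cdots\ys_{\mu_r}\Op(f)}_2\le C_rR^n\norm{f}_{\lambda,R,r(m+1)}.$$
\end{lemma}

\begin{proof}
The box has volume $CR^{2n}$, so the case $r=0$ follows from Remark~\ref{ped}(2). Say that a differential operator $P$ of order $s$ \emph{costs} $\Lambda$ if $\norm{Pf}_{\lambda,R,M}\le C_M\Lambda\norm f_{\lambda,R,M+s}$ for all $M$ and all $f$ supported as above. Since $L_\mu$ has order at most $m+1$ and does not enlarge supports, it suffices to show that $L_\mu-c_\mu$ costs $R\lambda^{\sigma_\mu}$ when $\mu$ is short.

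Multiplication by $z_\mu$ costs $\lambda^{d_\mu}$, multiplication by $z_\mu-c_\mu$ costs $R\lambda^{\sigma_\mu}$, and $\partial_{z_\mu}$ costs $R\lambda^{-\sigma_\mu}$. So $L^w_\mu-c_\mu$ has the required cost. Each generator of $\Ac_l$ costs $R\lambda^{2w_{l+1}}$. If $R\le\lambda^{2w_{l+1}}$, an element of $\Ac_l$ of degree at most $m$ therefore costs
$$\lambda^{4mw_{l+1}}\le\lambda^{w_l-w_{l+1}},$$
and its product with $\partial_{p_l}$ costs $R\lambda^{-w_{l+1}}$.

Suppose $\mu=k\le n$ is short. Then $R\le\lambda^{w_k+1}\le\lambda^{2w_{l+1}}$ for all $l<k$. The terms in \eqref{trieq} cost $R\lambda^{-w_{l+1}}\le R\lambda^{-w_k}$, as required. Suppose $\mu=n+k$ is short. Then $R\le\lambda$, so the preceding bounds hold for all $l$, and every term in \eqref{trieq} costs $R\lambda^{w_k}$.
\end{proof}

Let $|d|=\sum_\mu d_\mu$, and fix $M=(4|d|+2)(m+1)$. Fix also $\theta\in C_0^\infty((-1,1)^{2n})$ whose integer translates sum to $1$.

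\begin{proposition}\label{main}
For $R\ge1$ and every finite family of smooth functions $f_\lambda$ with $\supp f_\lambda\subseteq\Omega_\lambda$,
$$\Bigl\Vert\sum_\lambda\Op(f_\lambda)\Bigr\Vert\le CR^n\log(2R)\sup_\lambda\norm{f_\lambda}_{\lambda,R,M}.$$
\end{proposition}

\begin{proof}
We first note an elementary fact. Let $T,T'$ be smooth operators and $c,c'\in\RR$. Assume that $\norm{(\zs_\mu-c)^jT}$ and $\norm{(\zs_\mu-c')^jT'}$ are at most $\Lambda s^j$ for $0\le j\le r$. Expanding $(c-c')^r=((\zs_\mu-c')-(\zs_\mu-c))^r$ between $T^*$ and $T'$ gives
\begin{equation}\label{sep}
\norm{T^*T'}\le\Lambda^2\bigl(2s/|c-c'|\bigr)^r.
\end{equation}
Normalize the supremum in the statement to be $1$. For $\gamma\in\ZZ^{2n}$ put
$$f_{\lambda,\gamma}(z)=f_\lambda(z)\,\theta\bigl((R^{-1}\lambda^{-\sigma_\mu}z_\mu-\gamma_\mu)_\mu\bigr),\qquad T_{\lambda,\gamma}=\Op(f_{\lambda,\gamma}).$$
Then $\norm{f_{\lambda,\gamma}}_{\lambda,R,M}\le C$. Estimates for products $T^*T'$ below also hold for $TT'^*$, by conjugating the symbols.

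\emph{Step 1: one value of $\lambda$.} If $\mu$ is not short and $f_{\lambda,\gamma}\ne0$, then $|\gamma_\mu|\le C$, because $|z_\mu|\le C\lambda^{d_\mu}$ on $\Omega_\lambda$. For short $\mu$ we use Lemma~\ref{loc} and \eqref{sep}. Together these give
$$\norm{T_{\lambda,\gamma}^*T_{\lambda,\gamma'}}\le CR^{2n}(1+|\gamma-\gamma'|)^{-4n-1}.$$
By the Cotlar-Stein lemma, $\norm{\Op(f_\lambda)}\le CR^n$. The terms with $\lambda<R^2$ therefore contribute at most $CR^n\log(2R)$.

\emph{Step 2: the terms with $\lambda\ge R^2$.} Now all indices are short. Let $\lambda'\ge C_1\lambda$, where $C_1$ is a large constant. Choose $c\in\supp f_{\lambda,\gamma}$ and $c'\in\supp f_{\lambda',\gamma'}$. Since $\rho(c')\ge\lambda'/C_0$ and $\rho(c)\le C_0\lambda$, there is $\mu$ with $|c_\mu-c'_\mu|\ge C^{-1}\lambda'^{\,d_\mu}$. Both $R\lambda^{\sigma_\mu}$ and $R\lambda'^{\,\sigma_\mu}$ are at most $\lambda'^{\,d_\mu-1/2}$. Lemma~\ref{loc} and \eqref{sep}, with $r=4|d|+2$, give
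$$\norm{T^*_{\lambda,\gamma}T_{\lambda',\gamma'}}\le CR^{2n}\lambda'^{\,-2|d|-1}.$$
For each $\lambda$, at most $C\lambda^{|d|}$ of the $f_{\lambda,\gamma}$ are nonzero. Hence
$$\norm{\Op(f_\lambda)^*\Op(f_{\lambda'})}\le CR^{2n}\lambda/\lambda'.$$
By Step~1 this also holds for $\lambda\le\lambda'<C_1\lambda$. A second application of the Cotlar-Stein lemma bounds the sum over $\lambda\ge R^2$ by $CR^n$.
\end{proof}

\section{Proofs of the boundedness results}\label{sec4}

Fix $\varphi\in C_0^\infty((1/2,2))$ with $\sum_\lambda\varphi(\rho/\lambda)=1$. To prove that $n$ derivatives do not suffice, we show that the Weyl calculus is a scaling limit of $\Op$. Let $c^\lambda$ be the point with $p_1=\lambda^{d_{n+1}}$ and all other coordinates zero, and let $\kappa_\lambda(\zeta)=c^\lambda+(\lambda^{\sigma_\mu}\zeta_\mu)_\mu$.

\begin{lemma}\label{limit}
There is $c_0>0$ such that, for all $b\in\Sc(\RR^{2n})$,
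$$\limsup_{\lambda\to\infty}\norm{\Op(b\circ\kappa_\lambda^{-1})}\ge c_0\norm{\Op^w(b)}.$$
\end{lemma}

\begin{proof}
Let $U_\lambda$ be a unitary operator, composed of a dilation and a modulation, such that $U_\lambda^{-1}(\zs_\mu-c^\lambda_\mu)U_\lambda=\lambda^{\sigma_\mu}\zs_\mu$. Put $\Op_\lambda(b)=U_\lambda^{-1}\Op(b\circ\kappa_\lambda^{-1})U_\lambda$. Since $\kappa_\lambda$ preserves volume, $\norm{\Op_\lambda(b)}_2=c_0\norm{\Op^w(b)}_2$ for a fixed $c_0>0$.

We have $\zs_\mu\Op_\lambda(b)=\Op_\lambda(L^\lambda_\mu b)$, where $L_\mu^\lambda$ is $\lambda^{-\sigma_\mu}(L_\mu-c_\mu^\lambda)$ written in the variables $\zeta$. No $\Ac_l$ involves $p_1$, so in these variables an element of $\Ac_l$ of degree at most $m$ has coefficients $O(\lambda^{mw_{l+1}})$. By \eqref{trieq} and \eqref{N}, the coefficients of $L^\lambda_\mu$ converge to those of $L_\mu^w$. The same holds for right multiplication.

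Let $P$ be the projection onto the ground state of $\Nc$, and let $b_0$ be its Weyl symbol. For monomials $u,v$ in the $\zs_\mu$, let $b_{u,v}$ be the Weyl symbol of $uPv$. The convergence of the coefficients gives
\begin{equation}\label{uv}
\norm{u\Op_\lambda(b_0)v-\Op_\lambda(b_{u,v})}_2\to0 .
\end{equation}
So the kernels of $\Op_\lambda(b_0)$ are bounded in $\Sc(\RR^{2n})$, and a subsequence converges there to the kernel of some $T$. Since $\Nc P=P\Nc=nP$, \eqref{uv} gives $\Nc T=T\Nc=nT$. Thus $T=cP$, with $|c|=c_0$. Along the subsequence, \eqref{uv} now gives $\Op_\lambda(b)\to c\Op^w(b)$ in $\Sg_2$ for $b=b_{u,v}$. These symbols span a dense subspace of $L^2$, so the convergence holds for all $b\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A1}]
Assume $\norm{Da}_{L^\infty}\le1$ for all $D\in\Ec_{n+1}$. By Remark~\ref{shell}, the functions $\varphi(\rho/\lambda)a$ are bounded in $C^{n+1}(\RR^{2n})$ when written in the variables $\lambda^{-\sigma_\mu}z_\mu$. The usual Littlewood-Paley decomposition in these variables gives
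$$\varphi(\rho/\lambda)a=\sum_{R=1,2,4,\dots}g_{\lambda,R},\qquad\norm{g_{\lambda,R}}_{\lambda,R,M}\le CR^{-n-1}.$$
Take $\widetilde\varphi\in C_0^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and put $f_{\lambda,R}=\widetilde\varphi(\rho/\lambda)g_{\lambda,R}$. These functions satisfy the same estimates and are supported in $\Omega_\lambda$. Moreover $a=\sum_{R,\lambda}f_{\lambda,R}$, with bounded pointwise convergence. Proposition~\ref{main} yields
$$\norm{\Op(a)}\le C\sum_RR^{-1}\log(2R)<\infty.$$

For the second assertion we start with the Weyl calculus. Let $\eta\in C_0^\infty((-\frac12,\frac12)^n)$ equal $1$ near $0$, and put
$$b(t,p)=\sum_{R=4,4^2,\dots,4^j}\ \ \sum_{\gamma\in\ZZ^n\cap[R^2,2R^2)^n}R^{-n}\eta(Rt-\gamma)\,\ee^{-2\ie\gamma\cdot p/R}.$$
The terms have disjoint supports, so $\norm b_{C^n}\le C$ independently of $j$. The Weyl operator of the term $(R,\gamma)$ takes $\phi$ to $R^{-n}(\eta(R\,\cdot)\phi)(\cdot-2\gamma/R)$. If $\phi$ is supported close enough to $0$, these are disjointly supported translates of $R^{-n}\phi$. There are $R^{2n}$ of them for each $R$, so $\norm{\Op^w(b)\phi}^2=j\norm\phi^2$. Cutting off slowly in $p$, we see that $\norm{\Op^w(b)}$ is unbounded on $\{b\in C_0^\infty\mid\norm b_{C^n}\le1\}$.

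For such $b$ and large $\lambda$, the function $b\circ\kappa_\lambda^{-1}$ is supported in $\Omega_\lambda$. By Lemma~\ref{limit} and Remark~\ref{shell}, there are $a_j\in C_0^\infty(\Oc)$ with disjoint supports tending to infinity, such that $\norm{Da_j}_{L^\infty}\le1$ for $D\in\Ec_n$ and $\norm{\Op(a_j)}\to\infty$. If $\Op(\sum c_ja_j)$ were bounded for every $c\in\ell^\infty$, the closed graph theorem would bound $\norm{\Op(a_j)}$. So one of these sums is the required symbol.
\end{proof}

For Theorem~\ref{A2} we use cells of unit size. For $Q=(\lambda,\gamma)$ with $\gamma\in\ZZ^{2n}$, put
$$\kappa_Q(\zeta)=(\lambda^{\sigma_\mu}(\gamma_\mu+\zeta_\mu))_\mu,\qquad\theta_Q=\varphi(\rho/\lambda)\,(\theta\circ\kappa_Q^{-1}).$$
We keep only those $Q$ with $\theta_Q\not\equiv0$; then $\sum_Q\theta_Q=1$. Let $I=(-2,2)^{2n}$. Each $\kappa_Q$ preserves volume, $\kappa_Q(I)\subseteq\Omega_\lambda$, and the sets $\kappa_Q(I)$ have bounded overlap.

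\begin{lemma}\label{synth}
For $1\le q\le\infty$ and every finite family $f_Q\in C_0^\infty(I)$,
$$\Bigl\Vert\sum_Q\Op(f_Q\circ\kappa_Q^{-1})\Bigr\Vert_q\le C\bigl\Vert(\norm{f_Q}_{C^M})_Q\bigr\Vert_{\ell^q}.$$
\end{lemma}

\begin{proof}
For $q=\infty$ this is Proposition~\ref{main} with $R=1$. For $q=1$ use Lemma~\ref{loc} with $R=1$ and $c=\kappa_Q(0)$; all indices are then short. The operator $\Nc_Q=\sum\ys_\mu^2$ is unitarily equivalent to $\Nc$, so
$$\norm{\Op(f_Q\circ\kappa_Q^{-1})}_1\le\norm{\Nc^{-n}}_2\,\norm{\Nc_Q^n\Op(f_Q\circ\kappa_Q^{-1})}_2\le C\norm{f_Q}_{C^M}.$$
For other $q$, normalize the $f_Q$ in $C^M$ and interpolate the linear map $(c_Q)\mapsto\sum c_Q\Op(f_Q\circ\kappa_Q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A2}]
Let $k=M+2n+1$ and $f_Q=(\theta_Qa)\circ\kappa_Q$. The Sobolev inequality on $I$ and Remark~\ref{shell} give
$$\norm{f_Q}_{C^M}\le C\sum_{D\in\Ec_k}\norm{Da}_{L^q(\kappa_Q(I))}.$$
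The first inequality follows from Lemma~\ref{synth} and bounded overlap.

For a distribution $u$ on $I$ let
$$\norm u_*=\sup\{|\langle u,f\rangle|\mid f\in C_0^\infty(I),\ \norm f_{C^M}\le1\}.$$
Remark~\ref{ped}(3), H\"older's inequality for Schatten norms, and Lemma~\ref{synth} for the conjugate exponent give
\begin{equation}\label{anal}
\bigl\Vert(\norm{b\circ\kappa_Q}_*)_Q\bigr\Vert_{\ell^q}\le C\norm{\Op(b)}_q\qquad(b\in\Sc'(\Oc)).
\end{equation}
Take $\eta\in C_0^\infty(I)$ equal to $1$ near $[-1,1]^{2n}$. For $|\alpha|\le k$, Leibniz' rule gives
$$|x^\alpha\,\widehat{\eta u}(x)|\le C(1+|x|)^M\sum_{|\beta|\le k}\norm{\partial^\beta u}_*.$$
So the last sum controls the $L^1$ norm of $\widehat{\eta u}$, and hence $\sup|\eta u|$. With $u=a\circ\kappa_Q$ and Remark~\ref{shell}, we obtain
$$\sup_{\kappa_Q([-1,1]^{2n})}|a|\le C\sum_{D\in\Ec_k}\norm{(Da)\circ\kappa_Q}_*.$$
These boxes cover $\Oc$ and have equal volumes. The second inequality now follows from \eqref{anal} with $b=Da$.
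\end{proof}

\section{Invariant differential operators on non-flat orbits}\label{sec5}

In this section we prove Theorem~\ref{B}. If $\Oc$ is flat, we divide by the ideal $\kg\cap\ker\xi_0$. The orbit becomes a generic flat orbit of a group with one-dimensional center. On such an orbit, \cite[Th.~1.1]{BB15} states that a smooth $a$ lies in $\Cc_b^\infty(\Oc)$ if and only if $\Op(Da)$ is bounded for all $D\in\Diff(\Oc)$. This gives (2) and (3).

From now on $\Oc$ is not flat. Propositions \ref{noBeals} and~\ref{noCV} will show that (3) and (2) fail. Let $j$ be the least index with $\gg_j\cap\gg_{\xi_0}\not\subseteq\kg$, and fix
$$Z\in(\gg_j\cap\gg_{\xi_0})\setminus\kg.$$

\begin{proposition}\label{noBeals}
There is an unbounded $a\in C^\infty(\Oc)$ such that $\Op(Da)\in\Sg_2$ for all $D\in\Diff(\Oc)$.
\end{proposition}

\begin{proof}
Outside the proper algebraic set $\{\xi\mid Z\in\gg_\xi\}$, the polynomial curve $s\mapsto\exp(sZ)\xi$ is nonconstant, so it tends to infinity. By dominated convergence, $f\circ\exp(sZ)\to0$ weakly in $L^2(\Oc)$ as $|s|\to\infty$, for every $f\in C_0^\infty(\Oc)$.

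An invariant operator $D$ is determined by the distribution $f\mapsto Df(\xi_0)$. So $\Diff(\Oc)$ is spanned by a sequence $D_1,D_2,\dots$. Take $f\in C_0^\infty(\Oc)$ with $f(\xi_0)=1$, and put
$$b_k=\frac kr\sum_{l=1}^rf\circ\exp(lsZ).$$
Then $b_k(\xi_0)=k$. By invariance, $\norm{Db_k}_{L^2}\to kr^{-1/2}\norm{Df}_{L^2}$ as $s\to\infty$. Choose $r$, and then $s$, so that $\norm{D_lb_k}_{L^2}\le2^{-k}$ for $l\le k$.

The group $\exp(\RR Y)$ acts by translations in $p_1$. Use it to move the $b_k$ so that their supports are disjoint and tend to infinity. Their sum $a$ is smooth and unbounded, and $Da\in L^2(\Oc)$ for every invariant $D$. Now apply Remark~\ref{ped}(2).
\end{proof}

The failure of (2) requires more work. Its starting point is that the calculus is always covariant under a group containing $\exp(\RR Z)$. Put
$$\ag=\gg_{j-1}+\kg,\qquad A=\exp\ag,\qquad K=\exp\kg.$$
By the choice of $j$, the ideal $\ag$ satisfies $\ag\cap\gg_{\xi_0}=\kg$ and $\ag=(\vg\cap\gg_{j-1})\dotplus\kg$. Also $Z\notin\ag$ and $j\notin e$.

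We have $\Op(\ee^{\ie h_W})=\pi(\exp W)$ for all $W\in\vg+\kg$. Since $[\RR Z+\ag,\gg]\subseteq\ag\subseteq\vg+\kg$, it follows that
\begin{equation}\label{cov}
\pi(g)\Op(f)\pi(g)^{-1}=\Op(f\circ g^{-1})\qquad(g\in\exp(\RR Z)A,\ f\in\Sc(\Oc)).
\end{equation}
Let $\widetilde\Lc=\{h_W+c\mid W\in\gg,\ c\in\RR\}$, equipped with some norm. Let $\Lc$ be the subspace obtained by requiring $W\in\ag$. The elements of $\Lc$ are affine functions on $\Oc\simeq\vg^*$.

\begin{lemma}\label{dense}
Let $0\ne\ell\in\Lc$. The vectors $\Op(f)\chi$, with $\chi\in\Hc_\infty$ and $f\in C_0^\infty(\{\ell\ne0\})$, span a dense subspace of $\Hc_\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be a continuous linear functional that annihilates these vectors. For each $\chi$, the tempered distribution $f\mapsto\psi(\Op(f)\chi)$ is supported in $\{\ell=0\}$. Its Fourier transform is the smooth function $F_\chi(V)=\psi(\pi(\exp V)\chi)$ on $\vg$. If $\ell$ is constant, then $F_\chi=0$ and hence $\psi=0$.

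Otherwise $\ell=h_W-c$ with $0\ne W\in\vg\cap\gg_{j-1}$. A power of $\ell$ annihilates the distribution. Hence $\ee^{-\ie c\tau}F_\chi(V+\tau W)$ is a polynomial in $\tau$, for all $V$ and $\chi$.

The functions $h_{[V,W]}$, $V\in\vg$, form a linear space of real affine functions on $\vg^*$. They have no common zero, because at such a point $\xi$ we would have $W\in\gg_\xi\cap\vg=\{0\}$. So one of them is the constant $1$. For that $V$ we have $\de\pi([V,W])=\ie$, and therefore
$$\pi(\exp(V+\tau W))=\ee^{\ie\tau/2}\pi(\exp\tau W)\pi(\exp V).$$
With $\chi'=\pi(\exp(-V))\chi$, this gives $F_{\chi'}(V+\tau W)=\ee^{\ie\tau/2}F_\chi(\tau W)$. Thus the polynomial $\ee^{-\ie c\tau}F_\chi(\tau W)$ remains a polynomial after multiplication by $\ee^{\ie\tau/2}$. It must vanish, and $\tau=0$ gives $\psi(\chi)=0$.
\end{proof}

\begin{lemma}\label{far}
Let $0\ne\phi\in\Hc_\infty$. There are $\varepsilon>0$ and constants $C_D$, $D\in\Diff(\Oc)$, with the following property. For every compact $\Sigma\subseteq\Oc$ there is $a\in C_0^\infty(\Oc\setminus\Sigma)$ such that $\norm{\Op(a)\phi}\ge\varepsilon$ and $\norm{Da}_{L^\infty}\le C_D$ for all $D$.
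\end{lemma}

\begin{proof}
For $s\in\RR$ and $u\in A$ put $g_{s,u}=\exp(sZ)u$ and $\psi_{s,u}=\pi(g_{s,u})^{-1}\phi$. The group $K$ acts trivially on $\Oc$ and by scalars on $\Hc$. We identify $A/K$ with $\vg\cap\gg_{j-1}$, so that Lebesgue measure is a Haar measure.

\emph{Step 1: two integrals that do not depend on $s$.} For $\chi\in\Hc_\infty$, Remark~\ref{ped}(3) shows that
$$\beta_\chi(\phi_1,\phi_2)=\int_{A/K}(\phi_1\mid\pi(u)\chi)\,\overline{(\phi_2\mid\pi(u)\chi)}\,\de u$$
is a continuous sesquilinear form on $\Hc_\infty$. It also shows that $\beta_\chi(\phi,\phi)\le C\norm{\Nc^r\chi}^2$ for some $r$ and all $\chi$.

The form is $A$-invariant. Hence $\beta_\chi(T\phi_1,\phi_2)=\beta_\chi(\phi_1,T^*\phi_2)$ for all $T\in\de\pi(\U(\ag))$, where $T^*$ is the formal adjoint. By Lemma~\ref{env} we may take $T=\de\pi(Z)=-T^*$. So the form is invariant under $\exp(sZ)$ as well, and
$$\int_{A/K}|(\psi_{s,u}\mid\chi)|^2\de u=\beta_\chi(\phi,\phi)\quad\text{for all }s.$$
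Put $\norm\psi_-=\norm{\Nc^{-r-n}\psi}$. Take $\chi=\phi$, and then let $\chi$ run through the Hermite basis. We find that
$$c_1=\int_{A/K}|(\psi_{s,u}\mid\phi)|^2\de u>0\quad\text{and}\quad c_2=\int_{A/K}\norm{\psi_{s,u}}_-^2\de u<\infty$$
do not depend on $s$. Fix $\eta>0$ with $4\eta^2c_2\le c_1$, and put
$$\Gamma(\psi)=|(\psi\mid\phi)|^2-2\eta^2\norm\psi_-^2.$$
Then $\int_{A/K}\Gamma(\psi_{s,u})\de u\ge c_1/2$ for all $s$.

\emph{Step 2: finitely many symbols detect $\Gamma$.} Let $\ell\in\Lc$ have norm $1$. By Lemma~\ref{dense} there is a finite sum with
$$\Bigl\Vert\Nc^{r+n}\Bigl(\phi-\sum_l\Op(f_l)^*\chi_l\Bigr)\Bigr\Vert\le\eta,\qquad f_l\in C_0^\infty(\{\ell\ne0\}).$$
After rescaling the $f_l$, we may assume $\sum_l\norm{\chi_l}\le1/2$. Then, for $\psi\in\Hc$,
$$|(\psi\mid\phi)|\le\tfrac12\max_l\norm{\Op(f_l)\psi}+\eta\norm\psi_-,$$
so $\Gamma(\psi)\le\max_l\norm{\Op(f_l)\psi}^2$. All elements of $\Lc$ close to $\ell$ are uniformly bounded away from zero on the supports of the $f_l$.

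By compactness of the unit sphere of $\Lc$, we obtain a finite set $\Fc\subset C_0^\infty(\Oc)$ and $\delta>0$ with this property. For every unit $\ell\in\Lc$ and every $\psi\in\Hc$ there is $f\in\Fc$ such that
\begin{equation}\label{detect}
|\ell|\ge\delta\text{ on }\supp f,\qquad\norm{\Op(f)\psi}^2\ge\Gamma(\psi).
\end{equation}
Let $B$ be the union of the supports of the elements of $\Fc$.

\emph{Step 3: the sets $g_{s,u}^{-1}\Sigma$ become thin.} The group $G$ acts unipotently on $\widetilde\Lc$ by $\alpha(g)F=F\circ g^{-1}$, and $\ker\de\alpha=\kg$. For $g=g_{s,u}$, the operator $\alpha(g^{-1})-1$ takes values in $\Lc$. The operator $\de\alpha(\log g)$ is a fixed polynomial in $\alpha(g^{-1})-1$, and it belongs to $s\,\de\alpha(Z)+\de\alpha(\ag)$. Since $\de\alpha(Z)\notin\de\alpha(\ag)$, it follows that $\norm{\alpha(g^{-1})-1}\to\infty$ as $s\to\infty$, uniformly in $u$.

Choose a unit $F\in\widetilde\Lc$ at which this operator norm is attained, and let $\ell\in\Lc$ be $F\circ g-F$ divided by its norm. On $B\cap g^{-1}\Sigma$ we have $|F\circ g-F|\le\sup_\Sigma|F|+\sup_B|F|$, which is bounded independently of $g$. So we can fix $s$ so large that $|\ell|<\delta$ on $B\cap g_{s,u}^{-1}\Sigma$ for every $u$.

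By \eqref{detect} and \eqref{cov}, for each $u$ there is $f_u\in\Fc$ such that $a_u=f_u\circ g_{s,u}^{-1}$ satisfies
$$\supp a_u\subseteq g_{s,u}B\setminus\Sigma,\qquad\norm{\Op(a_u)\phi}^2\ge\Gamma(\psi_{s,u}).$$

\emph{Step 4: selection of disjoint supports.} The set $\{u\in A/K\mid uB\cap B\ne\emptyset\}$ is relatively compact. To see this, write $B\subseteq G_0\xi_0$ with $G_0\subseteq G$ compact. If $uB$ meets $B$, then $g^{-1}ug\,\xi_0\in G_0^{-1}G_0\xi_0$ for some $g\in G_0$. The map $A/K\to\Oc$, $u\mapsto u\xi_0$, is injective, and it is proper because orbits of unipotent groups are closed \cite[Th.~3.1.4]{CG90}. As $A$ is normal, $g^{-1}ug$ stays in a compact subset of $A/K$, and so does $u$.

Let $S$ be a relatively compact open neighborhood of the identity containing the above set. It depends only on $B$. Choose a compact $H\subseteq A/K$ on which $\Gamma(\psi_{s,u})>0$, with $\int_H\Gamma(\psi_{s,u})\de u\ge c_1/4$. Successively choose $u_l$ to maximize $\Gamma(\psi_{s,u})$ on $H\setminus\bigcup_{l'<l}u_{l'}S$. By compactness the process stops. The sets $g_{s,u_l}B$ are then disjoint, and
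$$|S|\sum_l\Gamma(\psi_{s,u_l})\ge c_1/4.$$
By the parallelogram law, some choice of signs in $a=\sum_l\pm a_{u_l}$ gives $\norm{\Op(a)\phi}^2\ge c_1/(4|S|)$. By invariance and disjointness, $\norm{Da}_{L^\infty}\le\max_{f\in\Fc}\norm{Df}_{L^\infty}$ for every $D\in\Diff(\Oc)$. None of these bounds depends on $\Sigma$.
\end{proof}

\begin{proposition}\label{noCV}
For every $0\ne\phi\in\Hc_\infty$ there is $a\in C^\infty(\Oc)$ such that $Da$ vanishes at infinity for all $D\in\Diff(\Oc)$, and $\Op(a)\phi\notin\Hc$.
\end{proposition}

\begin{proof}
Lemma~\ref{far} gives $a_k\in C_0^\infty(\Oc)$ with disjoint supports tending to infinity, such that $\norm{Da_k}_{L^\infty}\le C_D$ and $\norm{\Op(a_k)\phi}\ge\varepsilon$. For every null sequence $(c_k)$, all invariant derivatives of $\sum c_ka_k$ vanish at infinity. Suppose that $\Op(\sum c_ka_k)\phi\in\Hc$ for all null sequences. The closed graph theorem then gives $\norm{\sum c_k\Op(a_k)\phi}\le C\sup|c_k|$. Averaging over signs yields $\sum_k\norm{\Op(a_k)\phi}^2\le C^2$, a contradiction.
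\end{proof}

This completes the proof of Theorem~\ref{B}.

\section{Application to polynomial magnetic fields}\label{sec6}

Let $r\ge2$. Let $\gg$ be spanned by the operators $\partial_{t_1},\dots,\partial_{t_n}$ and $\ie P(t)$ in $L^2(\RR^n)$, where $P$ runs over the real polynomials of degree at most $r$. This algebra is nilpotent of step $r+1$. Order a basis by listing $\ie,\ie t_1,\dots,\ie t_n$, then the other monomials by increasing degree, and finally the derivatives. For the natural representation, Definition~\ref{model} gives the usual coordinates, with $h_{\ie P}=P(t)$ and $h_{\partial_{t_k}}=p_k$. The orbit is not flat.

\begin{example}
Let $\mathbf A=(\mathbf A_1,\dots,\mathbf A_n)$ be a real polynomial vector potential of degree at most $r$. The elements $\ie t_k$ and $\partial_{t_k}+\ie\mathbf A_k$ span a predual. The corresponding operator $\Op(a)$ has kernel
$$(2\pi)^{-n}\int_{\RR^n}\ee^{\ie(x-y)\cdot\left(p+\mathbf A(\frac{x+y}2)-\int_0^1\mathbf A(x+s(y-x))\de s\right)}a\Bigl(\frac{x+y}2,p\Bigr)\de p.$$
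This is the magnetic Weyl calculus, with the symbol written in terms of the canonical momentum. Theorem~\ref{A} thus gives a boundedness theorem with $n+1$ derivatives, and a Beals-type converse, for polynomial magnetic fields of any degree.
\end{example}

\begin{example}\label{engel}
Take $n=1$, $r=2$ and $\mathbf A=0$. Then $\gg$ is the four-dimensional 3-step filiform algebra, and $\Op=\Op^w$. The action on $\Oc$ is generated by $\partial_t$, $\partial_p$ and $t\partial_p$. An operator commuting with the first two has constant coefficients. If it also commutes with the third, it does not involve $\partial_t$. Thus $\Diff(\Oc)=\mathbb C[\partial_p]$.

For $0\ne\eta\in C_0^\infty(\RR)$, the symbol $a(t,p)=\eta(t)\ee^{2\ie tp}$ therefore belongs to $\Cc_b^\infty(\Oc)$. However,
$$\Op(a)\phi=\frac12\Bigl(\int_\RR\eta(y/2)\phi(y)\de y\Bigr)\delta_0,$$
so $\Op(a)$ is not bounded on $L^2(\RR)$.

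This contradicts the statements of \cite{BBP13} and \cite{BBP15} cited in the Introduction. Their proofs observe that $\Diff(\Oc)$ embeds into the algebra of operators invariant under a normal subgroup with flat orbit, here the Heisenberg group. They then infer an inclusion of symbol classes in the same direction, whereas that inclusion is reversed. Their argument does prove boundedness for the smaller symbol class attached to the subgroup.
\end{example}

\end{document}
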